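# The small Deborah number limit of the Doi–Onsager equation with hydrodynamics, for weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang derived the harmonic map heat flow from the Doi–Onsager equation without fluid motion. They left open the limit of the full system in the framework of weak solutions. We solve this problem in two space dimensions: weak solutions of the Doi–Onsager–Navier–Stokes system with bounded initial energy converge, along a subsequence and for all time, to a weak solution of the Ericksen–Leslie system with the full Leslie stress. In three dimensions the same holds up to a defect in the Ericksen stress. The defect vanishes as long as a strong solution exists, provided the initial energies converge. We also construct global weak solutions of the kinetic system for all finite-energy data.

## 1. Introduction and results

### 1.1 The kinetic system

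Let $d\in\{2,3\}$, $x\in\mathbb R^d$ and $m\in\mathbb S^2$. Velocities take values in $\mathbb R^3$, and $\partial_3=0$ if $d=2$. We write $G^s,G^a$ for the symmetric and antisymmetric parts of a matrix, and
$$\kappa=\nabla v=(\partial_jv_i)_{ij},\quad D=\kappa^s,\quad (\operatorname{div}\sigma)_i=\partial_j\sigma_{ij},\quad \Pi_m=I-m\otimes m,\quad \langle g\rangle_f=\int_{\mathbb S^2}gf\,dm .$$
The operators $\nabla_m,\operatorname{div}_m,\Delta_m$ act on the sphere.

Fix $\alpha>15/2$, $\nu>0$, $\zeta\ge0$, and a radial probability density $k$ on $\mathbb R^d$ with
$$(1+|z|^4)\,(k+|\nabla k|+|\nabla^2k|)\in L^1(\mathbb R^d).\tag{K}$$
Let $\epsilon\in(0,1]$ be the Deborah number, $\ell=\sqrt\epsilon$, and $k_\epsilon=\ell^{-d}k(\cdot/\ell)$. For a field $f(t,x,\cdot)$ of probability densities on $\mathbb S^2$ put
$$Q=Q[f]=\langle m\otimes m-\tfrac13I\rangle_f,\qquad u=k_\epsilon*Q .$$
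The Maier–Saupe chemical potential is $\mu=\log f+\alpha(\frac23-u:m\otimes m)$. We set $w=\epsilon^{-1}\nabla_m\mu$, that is,
$$\epsilon fw=\nabla_mf-2\alpha f\,\Pi_mum.\tag{1}$$
The Doi–Onsager system of [EZ, WZZ] is
$$\partial_tf+v\cdot\nabla f=\operatorname{div}_m\big(f(w-\Pi_m\kappa m)\big),\tag{2}$$
$$\partial_tv+v\cdot\nabla v+\nabla p=\operatorname{div}\big(2\nu D+\zeta\langle(m\cdot Dm)\,m\otimes m\rangle_f+\langle w\otimes m\rangle_f\big)+\frac\alpha\epsilon\,Q:\nabla u,\tag{3}$$
with $\operatorname{div}v=0$. The last term in (3) is the body force $-\epsilon^{-1}\langle\nabla\mu\rangle_f$.

Let $\mathcal B(f)=\int f\log f\,dm-\frac\alpha2|Q[f]|^2+c_\alpha$, with $c_\alpha$ chosen so that $\min\mathcal B=0$. Set
$$\delta_zq(x)=\frac{q(x+\ell z)-q(x)}\ell,\qquad W_\epsilon(q)=\frac\alpha4\iint k(z)|\delta_zq|^2\,dx\,dz,$$
$$E_\epsilon(v,f)=\frac12\|v\|_2^2+\frac1\epsilon\int\mathcal B(f)\,dx+W_\epsilon(Q).$$

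A *weak solution* with data $(v^{in},f^{in})$ is a distributional solution of (1)–(3) on $[0,\infty)$ with these data, where (3) is tested with divergence-free fields, such that for a.e. $t$
$$E_\epsilon(v,f)(t)+\int_0^t\!\!\int\Big(\nu|\nabla v|^2+\zeta\langle(m\cdot Dm)^2\rangle_f+\langle|w|^2\rangle_f\Big)\le E_\epsilon(v^{in},f^{in}).\tag{4}$$

### 1.2 The limit system

We use two known facts, valid for $\alpha>15/2$.

**(MS1)** [LZZ, FS; LW, Lemma 2.2]. The minimizers of $\mathcal B$ are exactly the densities $h_n\propto e^{\eta(m\cdot n)^2}$, $n\in\mathbb S^2$, for one $\eta=\eta(\alpha)>0$. Moreover $Q[h_n]=Q_n:=s(n\otimes n-\frac13I)$ with $s=\eta/\alpha$.

For $X\perp n$, let $h_n'[X]=2\eta(m\cdot n)(m\cdot X)h_n$ be the derivative of $h_n$ in the direction $X$.

**(MS2)** [WZZ, Theorem 4.6]. If $g$ is smooth, $\int g\,dm=0$, and $g/h_n-\alpha Q[g]:m\otimes m$ is constant, then $g=h_n'[X]$ for some $X\perp n$.

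As in [KD], let $\psi_X$ solve $\operatorname{div}_m(h_n\nabla_m\psi_X)=h_n'[X]$. By rotational symmetry there is $\gamma=\gamma(\alpha)>0$ with $\langle\nabla_m\psi_X\cdot\nabla_m\psi_Y\rangle_{h_n}=\gamma X\cdot Y$. Define
$$K=\frac{\alpha s^2}d\int|z|^2k\,dz,\qquad a(n)G=G^an+\frac s\gamma\Pi_nG^sn,$$
$$b(n)[\kappa,G]=2\nu D:G^s+\big\langle\zeta(m\cdot Dm)(m\cdot Gm)+\Pi_mDm\cdot G^sm\big\rangle_{h_n}-\frac{s^2}\gamma\Pi_nDn\cdot G^sn .$$
The Ericksen–Leslie system for a unit vector field $n$ and a divergence-free $v$ is
$$\partial_tn+v\cdot\nabla n=a(n)\kappa+\tau/\gamma,\qquad \tau=K(\Delta n+|\nabla n|^2n),\tag{5}$$
$$\partial_tv+v\cdot\nabla v+\nabla p=\operatorname{div}(\sigma^L-K\nabla n\odot\nabla n),\qquad \sigma^L:G=b(n)[\kappa,G]-\tau\cdot a(n)G.\tag{6}$$
Here $(\nabla n\odot\nabla n)_{ij}=\partial_in\cdot\partial_jn$.

To see the classical form, put $N=\partial_tn+v\cdot\nabla n-\kappa^an$ and $s_4=\langle P_4(m\cdot n)\rangle_{h_n}$, where $P_4$ is the Legendre polynomial. Up to a multiple of $I$,
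$$\sigma^L=\alpha_1(n\cdot Dn)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn,$$
$$\alpha_1=(\zeta-1)s_4,\quad \alpha_2=-\tfrac{\gamma+s}2,\quad \alpha_3=\tfrac{\gamma-s}2,\quad \alpha_5-s=\alpha_6=\tfrac27(\zeta-1)(s-s_4),$$
$$\alpha_4=2\nu+\tfrac{1-s}3+2(\zeta-1)\big(\tfrac{s_4}{35}-\tfrac{2s}{21}+\tfrac1{15}\big).$$
For $\zeta=\frac12$ these are the coefficients of [KD, WZZ], with the solvent viscosity included in $\alpha_4$.

### 1.3 Previous results

The limit was derived formally by Kuzuu–Doi [KD], E–Zhang [EZ] and Degond–Frouvelle–Liu [DFL]. The best rigorous results I know of are the following.

- **With flow, for smooth solutions.** Wang, Zhang and Zhang [WZZ] justify the Hilbert expansion in $\mathbb R^3$ as long as the limit is smooth. They assume $H^{20}$ regularity of the limit, a director staying away from a fixed axis, and data matching the expansion up to $O(\epsilon^3)$. Their kernel is a Schwartz function with $\hat k\ge0$.
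- **Without flow, for weak solutions.** Liu and Wang [LW] take $v\equiv0$ and prove subsequential convergence, globally in time, to a weak harmonic map heat flow. Besides bounded energy they assume $f^{in}_\epsilon\ge\delta>0$, $\|f^{in}_\epsilon-h_{e_0}\|_{L^2}\le C$ for a fixed $e_0$, and $\|f_\epsilon^{in}\|^2_{L^\infty_xL^2_m}\le C/\epsilon$. They pose the problem with flow.

For *local macroscopic* models in two dimensions, global convergence to Ericksen–Leslie is known. See Kortum [Ko] and Du–Huang–Wang [DHW] for the Ginzburg–Landau approximation, and Xin–Zhang [XZ] for the Beris–Edwards model with a small alignment parameter. These results do not cover (1)–(3), where the energy is nonlocal and controls no spatial derivative of $f$ or $Q$. For static nonlocal problems see [T, CT]. For weak solutions of related Doi models at fixed Deborah number see [LM, CL, Si].

### 1.4 New results

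**Theorem 1.** For every $\epsilon$ and all data with $\operatorname{div}v^{in}=0$ and $E_\epsilon(v^{in},f^{in})<\infty$, the system (1)–(3) has a global weak solution.

Put $E(v,n)=\frac12\|v\|_2^2+\frac K2\|\nabla n\|_2^2$.

**Theorem 2.** Let $\epsilon\to0$ along a sequence. Let $(v_\epsilon,f_\epsilon)$ be any weak solutions with $E_\epsilon(v_\epsilon^{in},f^{in}_\epsilon)\to E^{in}<\infty$.

**(a) Compactness and the limit equations.** There are a subsequence, a divergence-free $v\in L^\infty_tL^2_x$ with $\nabla v\in L^2_{t,x}$, and a map $n\in C([0,\infty);L^2_{loc}(\mathbb R^d;\mathbb S^2))$ with $\nabla n\in L^\infty_tL^2_x$, such that for every $T$ and every ball $B$
$$\begin{aligned}&v_\epsilon\to v\quad\text{in }L^2((0,T)\times B),\\ &f_\epsilon\to h_n\quad\text{in }L^2((0,T)\times B\times\mathbb S^2)\ \text{ and in }L^\infty\big(0,T;L^2(B;L^1(\mathbb S^2))\big).\end{aligned}\tag{7}$$
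Also $v^{in}_\epsilon\rightharpoonup v^{in}$ in $L^2$, and $Q[f_\epsilon^{in}]\to Q_{n(0)}$ in $L^2_{loc}$. The director equation (5) holds in distributions, with $\tau\in L^2_{t,x}$.

There is a function $0\le\mathfrak d\in L^\infty(0,\infty)$ such that for a.e. $t$
$$E(v,n)(t)+\mathfrak d(t)+\int_0^t\!\!\int\Big(b(n)[\kappa,\kappa]+\frac{|\tau|^2}\gamma\Big)\le E^{in}.\tag{8}$$
For divergence-free $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$, the residual of (6),
$$\mathcal R(\varphi)=\iint\Big(v\cdot\partial_t\varphi+(v\otimes v-\sigma^L+K\nabla n\odot\nabla n):\nabla\varphi\Big)+\int v^{in}\cdot\varphi(0),$$
satisfies
$$|\mathcal R(\varphi)|\le C\int_0^\infty\mathfrak d(t)\,\|\nabla\varphi(t)\|_\infty\,dt.\tag{9}$$

**(b) Two dimensions.** If $d=2$, then $\mathcal R=0$. Thus $(v,n)$ is a global weak solution of the Ericksen–Leslie system (5)–(6).

**(c) Convergence to strong solutions.** Let $d\in\{2,3\}$, and let $(\bar v,\bar n)$ solve (5)–(6) on $[0,T]$ with $\bar v,\nabla\bar n\in L^\infty(0,T;H^3)$. Suppose that
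$$v_\epsilon^{in}\rightharpoonup\bar v(0)\text{ in }L^2,\qquad Q[f^{in}_\epsilon]\to Q_{\bar n(0)}\text{ in }L^2_{loc},\qquad E^{in}=E(\bar v,\bar n)(0).$$
Then $\mathfrak d=0$ on $(0,T)$, and the whole sequence converges to $(\bar v,h_{\bar n})$ on $(0,T)$ in the sense of (7).

Part (b) answers the question of [LW] for $d=2$. It needs no smallness or regularity and holds past any singularities of the limit.

Part (c) obtains the convergence in [WZZ] without the restriction on the director, the sign condition on $\hat k$, or the high-order preparation of the data. For example, it applies to the data $(\bar v(0),h_{\bar n(0)})$. It does not give the higher-order expansion of [WZZ].

I do not prove that $\mathcal R=0$ for all time when $d=3$. Global existence of weak solutions with general data is open in that case even for the simplified Ericksen–Leslie system; see [DLS].

**Remark.** The proofs are unchanged if $v$ and the test fields in (3) are required to be planar (when $d=2$), or to vanish. If they vanish, the body force plays no role, and only $|z|^2k,\nabla k\in L^1$ is used. Part (a) then gives the convergence theorem of [LW] for the same kernels, with bounded energy as the only assumption on the data.

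The proof compares $f$ with the Gibbs state of its own mean field $u$, rather than linearizing at the limit. The whole Leslie stress then follows from the weak limit of the flux $fw$. The main new estimate is a uniform small-energy $H^2$ bound for a nonlocal equation satisfied by $u$ (Section 4).

## 2. Estimates at a fixed time

Except in Section 6, constants are independent of $\epsilon$. Note that $|Q|,|u|\le1$.

**Lemma 1.** For bounded $q$,
$$\|\delta_zq\|_2^2\le C(1+|z|^2)W_\epsilon(q),\qquad \epsilon^{-1}\|q-k_\epsilon*q\|_2^2+\|\nabla k_\epsilon*q\|_2^2\le CW_\epsilon(q).$$

*Proof.* The function $g(z)=\|\delta_zq\|_2$ is subadditive, so $\int(k*k)g^2\le4\int kg^2$. The function $k*k$ dominates the self-convolution of $\min(k,1)$, which is continuous and positive at $0$. Hence $\int_{B_r}g^2\le CW_\epsilon(q)$ for some $r>0$. Averaging $g(z)\le g(y)+g(z-y)$ over $y\in B_{r/2}$ bounds $g$ on $B_{r/2}$. Subadditivity then gives the first estimate.

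Next, $\|q-k_\epsilon*q\|_2\le\ell\int kg$. Finally, let $\tilde q$ be a standard mollification of $q$ at scale $\ell$. The first estimate gives $\|\nabla\tilde q\|_2+\ell^{-1}\|q-\tilde q\|_2\le CW_\epsilon(q)^{1/2}$. Since $\|\nabla k_\epsilon\|_1\le C/\ell$, the gradient bound follows. ∎

For a symmetric traceless matrix $q$ define
$$M_q=\frac{e^{\alpha q:m\otimes m}}{Z(q)},\qquad\Psi(q)=Q[M_q],\qquad V(q)=\frac{|q|^2}2-\frac{\log Z(q)}\alpha+\frac{c_\alpha}\alpha,$$
where $Z(q)$ normalizes $M_q$. Then $V'(q)=q-\Psi(q)$. The derivative $\Psi'$ is $\alpha$ times a covariance matrix. It is symmetric, nonnegative, bounded and Lipschitz. With $\operatorname{Ent}(f|M)=\int f\log(f/M)\,dm$, direct expansion gives
$$\mathcal B(f)+\frac\alpha2|Q[f]-q|^2=\operatorname{Ent}(f|M_q)+\alpha V(q).\tag{10}$$
Let $\mathcal N=\{Q_n:n\in\mathbb S^2\}$, a compact smooth submanifold.

**Lemma 2.** We have $V\ge0$, $V^{-1}(0)=\mathcal N$ and $M_{Q_n}=h_n$. There is a neighbourhood $\mathcal U$ of $\mathcal N$ such that for all $p,q\in\mathcal U$
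$$(V'(p)-V'(q)):(\Psi(p)-\Psi(q))\ge-C\big(|V'(p)|+|V'(q)|+|p-q|^2\big)|p-q|^2.\tag{11}$$

*Proof.* Taking $f=M_q$ in (10) shows that $V\ge0$ and, by (MS1), that $V(q)=0$ forces $q\in\mathcal N$. Taking $f=h_n$ and $q=Q_n$ gives $V(Q_n)=0$ and $M_{Q_n}=h_n$.

Suppose $V''(Q_n)p=0$, and let $g$ be the derivative of $M_q$ at $q=Q_n$ in the direction $p$. Then $Q[g]=\Psi'(Q_n)p=p$, and $g/h_n-\alpha p:m\otimes m$ is constant. By (MS2), $p=Q[g]$ is tangent to $\mathcal N$. So $V''$ is positive definite in the normal directions. Hence $\operatorname{dist}(q,\mathcal N)\le C|V'(q)|$ in a bounded neighbourhood $\mathcal U$ of $\mathcal N$.

A chord of $\mathcal N$ of length $l$ stays within $Cl^2$ of $\mathcal N$. So for $p,q\in\mathcal U$ the segment $[p,q]$ stays within $C\rho$ of $\mathcal N$, where $\rho=|V'(p)|+|V'(q)|+|p-q|^2$. On $\mathcal N$ we have $\Psi'=I-V''\le I$. The average $A$ of $\Psi'$ over the segment therefore satisfies $0\le A\le(1+C\rho)I$. The left side of (11) equals $(p-q):(I-A)A(p-q)$, and $(I-A)A\ge-C\rho I$. ∎

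**Lemma 3.** If a probability density $f$ on $\mathbb S^2$ satisfies (1) with $|u|\le1$, then
$$\|f-M_u\|_{L^2(\mathbb S^2)}\le C\epsilon\langle|w|^2\rangle_f^{1/2}.$$

*Proof.* Write $M=M_u$. Equation (1) reads
$$\epsilon fw=M\nabla_m(f/M).\tag{12}$$
So $\rho=\sqrt{f/M}$ satisfies $4\langle|\nabla_m\rho|^2\rangle_M=\epsilon^2\langle|w|^2\rangle_f=:\mathcal I$. Since $\langle\rho^2\rangle_M=1$, the Poincaré inequality gives
$$\langle(\rho-1)^2\rangle_M=2(1-\langle\rho\rangle_M)\le2(1-\langle\rho\rangle_M^2)\le\min(2,C\mathcal I).$$
Ladyzhenskaya's inequality on $\mathbb S^2$ gives $\|\rho-1\|_4^2\le C\|\rho-1\|_2\|\rho-1\|_{H^1}\le C\sqrt{\mathcal I}$. Now use $f-M=M\big((\rho-1)^2+2(\rho-1)\big)$. ∎

We turn to the body force. For divergence-free $\varphi\in C_c^\infty(\mathbb R^d)$ put
$$T_\epsilon(\varphi)=\frac\alpha\epsilon\int Q:(\varphi\cdot\nabla)u\,dx,\qquad H=\frac{Q-\Psi(u)}\epsilon .$$

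**Lemma 4.** We have
$$T_\epsilon(\varphi)=\alpha\int H:(\varphi\cdot\nabla)u\,dx=-\frac\alpha4\iint\nabla k(z)\cdot\delta_z\varphi\;|\delta_zQ|^2\,dx\,dz.\tag{13}$$
In particular, $|T_\epsilon(\varphi)|\le CW_\epsilon(Q)\|\nabla\varphi\|_\infty$.

*Proof.* The first formula holds because $\alpha\Psi(u):\nabla u=\nabla\log Z(u)$.

For the second, insert $\nabla u(x)=-\ell^{-1}\int\nabla k(z)Q(x+\ell z)\,dz$ and symmetrize under $(x,z)\mapsto(x+\ell z,-z)$. This gives
$$T_\epsilon(\varphi)=\frac\alpha{2\epsilon}\iint\nabla k\cdot\delta_z\varphi\;Q(x):Q(x+\ell z).$$
Now $2Q(x):Q(x+\ell z)=|Q(x)|^2+|Q(x+\ell z)|^2-\epsilon|\delta_zQ|^2$. The first term contributes nothing, because $\int\nabla k\cdot\delta_z\varphi\,dz=-k_\epsilon*\operatorname{div}\varphi=0$. By symmetry, neither does the second. The bound follows from Lemma 1. ∎

**Lemma 5.** Suppose $|Q_\epsilon|\le1$, $W_\epsilon(Q_\epsilon)\le C$, and $Q_\epsilon\to Q_n$ in $L^2_{loc}$, where $\nabla n\in L^2$. Put
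$$d_\epsilon=W_\epsilon(Q_\epsilon-Q_n),\qquad T_0(\varphi)=K\int\nabla n\odot\nabla n:\nabla\varphi .$$
Then
$$W_\epsilon(Q_\epsilon)=\tfrac K2\|\nabla n\|_2^2+d_\epsilon+o(1),\qquad|T_\epsilon(\varphi)-T_0(\varphi)|\le Cd_\epsilon\|\nabla\varphi\|_\infty+o(1).\tag{14}$$
For every antisymmetric matrix $A$ and every $\chi\in C_c^\infty$,
$$-\frac{2\alpha}\epsilon\int\chi\,u_\epsilon:AQ_\epsilon=\alpha\iint k\,\delta_z\chi\;\delta_zQ_\epsilon:AQ_\epsilon\ \longrightarrow\ K\int\partial_j\chi\;\partial_jn\cdot An.\tag{15}$$

*Proof.* For each $z$, we have $\delta_zQ_n\to z\cdot\nabla Q_n$ strongly in $L^2$ and $\delta_z(Q_\epsilon-Q_n)\rightharpoonup0$ weakly in $L^2$. Both norms are at most $C(1+|z|)$, so dominated convergence applies in $z$.

Expand $|\delta_zQ_\epsilon|^2$ accordingly in $W_\epsilon$ and in (13). The cross terms tend to zero. The term $|\delta_z(Q_\epsilon-Q_n)|^2$ in (13) is bounded by Lemma 1. The main terms are computed from $\operatorname{div}\varphi=0$ and
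$$\partial_iQ_n:\partial_jQ_n=2s^2\partial_in\cdot\partial_jn,\qquad-\int\partial_ik\,z_jz_pz_q\,dz=\frac{K}{\alpha s^2}(\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp}).$$
This proves (14).

The form $(p,q)\mapsto p:Aq$ is skew on symmetric matrices. So the symmetrization used in Lemma 4 gives the identity in (15). In it, $\delta_zQ_\epsilon$ converges weakly and $\delta_z\chi\,AQ_\epsilon$ converges strongly in $L^2$. Finally, $\partial_jQ_n:AQ_n=s^2\partial_jn\cdot An$. ∎

## 3. Proof of Theorem 2(a)

We pass to subsequences without comment.

**Step 1: compactness.** By (4), (10) and Lemmas 1 and 3,
$$\operatorname*{ess\,sup}_t\int\Big(|\nabla u_\epsilon|^2+\frac{|Q_\epsilon-u_\epsilon|^2+V(u_\epsilon)+\operatorname{Ent}(f_\epsilon|M_{u_\epsilon})}\epsilon\Big)dx\le C,\tag{16}$$
$$\|H_\epsilon\|_{L^2_{t,x}}+\epsilon^{-1}\|f_\epsilon-M_{u_\epsilon}\|_{L^2_{t,x,m}}\le C.\tag{17}$$
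The second moment of (2) gives
$$|\partial_tQ_\epsilon+\operatorname{div}(v_\epsilon Q_\epsilon)|\le C\big(\langle|w_\epsilon|^2\rangle_{f_\epsilon}^{1/2}+|\kappa_\epsilon|\big).\tag{18}$$
So $\partial_tu_\epsilon$ is bounded in $L^2(0,T;H^{-1})$. By (3) and Lemma 4, $\partial_tv_\epsilon$ is bounded in $L^2(0,T;H^{-3})$.

The Aubin–Lions–Simon lemma gives $v_\epsilon\to v$ in $L^2_{loc}$ and $u_\epsilon\to Q_0$ in $C([0,T];L^2_{loc})$, for every $T$. By (16), $Q_0(t)$ is $\mathcal N$-valued and $\|\nabla Q_0(t)\|_2\le C$ for all $t$. By Lemma 1, $Q[f^{in}_\epsilon]\to Q_0(0)$ in $L^2_{loc}$. The estimates (16), (17) and Pinsker's inequality give (7), with limit $M_{Q_0}$.

By (18), $\partial_tQ_0+v\cdot\nabla Q_0\in L^2_{t,x}$. Since $v\in L^2(0,T;L^6)$, it follows that $\partial_tQ_0\in L^{3/2}_{loc}$.

**Step 2: the director.** On a ball, an $H^1$ map into $\mathcal N$ has the form $Q_n$ with $n\in H^1$, and $n$ is unique up to a global sign [BZ]. So $Q_0(t)=Q_{n(t)}$ on $\mathbb R^d$. If $t_j\to t$, then $n(t_j)$ is precompact in $L^2_{loc}$, with limit points among $\pm n(t)$. Hence the signs can be chosen so that $n\in C([0,\infty);L^2_{loc})$.

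We claim that $\partial_tn\in L^{3/2}_{loc}$. Fix $B$ and $T$. Write $\Delta_\theta$ for the increment over a time $\theta$, and put $c=n(t)\cdot n(t+\theta)$. Then $|\Delta_\theta Q_0|^2=2s^2(1-c^2)$. On $\{c>-\frac12\}$ this gives $|\Delta_\theta n|\le C|\Delta_\theta Q_0|$.

For small $\theta$ and all $t\le T$, we have $c\ge\frac12$ on at least half of $B$. Apply the Sobolev–Poincaré inequality for $W^{1,1}(B)\subset L^{3/2}(B)$ to $\min(1,(\frac12-c)_+)$. Since $\|\nabla c\|_2\le C$,
$$|B\cap\{c\le-\tfrac12\}|^{2/3}\le C|B\cap\{|c|<\tfrac12\}|^{1/2}\le C\|\Delta_\theta Q_0\|_{L^{3/2}(B)}^{3/4}.$$
By Hölder's inequality, $\int_0^T|B\cap\{c\le-\frac12\}|\,dt\le C\theta^{9/8}$. So $\Delta_\theta n/\theta$ is the sum of a term bounded in $L^{3/2}((0,T)\times B)$ and a term tending to zero in $L^1$. This proves the claim.

The chain rule now applies to $n$. In particular $\dot n:=\partial_tn+v\cdot\nabla n$ and $N=\dot n-\kappa^an$ lie in $L^2_{t,x}$ and are orthogonal to $n$. Write $h=h_n=M_{Q_0}$.

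**Step 3: the flux.** Define $w$ by $\sqrt{f_\epsilon}\,w_\epsilon\rightharpoonup\sqrt h\,w$ in $L^2$. Since $\sqrt{f_\epsilon}\to\sqrt h$ in $L^2_{loc}$, we have $f_\epsilon w_\epsilon\rightharpoonup hw$ in $L^1_{loc}$.

Let $X$ be a smooth divergence-free field on $\mathbb S^2$. By (12), $\int M_{u_\epsilon}^{-1}f_\epsilon w_\epsilon\cdot X\,dm=0$. Since $\sqrt{f_\epsilon}/M_{u_\epsilon}\to h^{-1/2}$ in $L^2_{loc}$, we get $\int w\cdot X\,dm=0$. So for a.e. $(t,x)$, the field $w$ is the gradient of a function in $H^1(\mathbb S^2)$.

Passing to the limit in (2) gives $h_n'[\dot n]=\operatorname{div}_m(h(w-\Pi_m\kappa m))$. For antisymmetric $A$ and symmetric $S$ we have
$$\operatorname{div}_m(hAm)=-h_n'[An],\qquad\Pi_mSm=\tfrac12\nabla_m(m\cdot Sm).\tag{19}$$
Thus $w-\Pi_mDm$ is a gradient, and $\operatorname{div}_m(h(w-\Pi_mDm))=h_n'[N]$. Uniqueness for this elliptic equation gives
$$w=\Pi_mDm+\nabla_m\psi_N.\tag{20}$$

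**Step 4: the Leslie stress.** From (19), integration by parts and $Q[h_n]=Q_n$,
$$\langle\nabla_m\psi_N\cdot Sm\rangle_h=-sN\cdot Sn,\quad\langle\nabla_m\psi_N\cdot Am\rangle_h=-\gamma N\cdot An,\quad\langle\Pi_mDm\cdot Am\rangle_h=sDn\cdot An.$$
Define $\tau=\gamma N-s\Pi_nDn\in L^2_{t,x}$. Then the first equation in (5) holds. For every matrix $G$, (20) gives
$$\langle w\cdot Gm\rangle_h=\langle\Pi_mDm\cdot G^sm\rangle_h-\frac{s^2}\gamma\Pi_nDn\cdot G^sn-\tau\cdot a(n)G,\tag{21}$$
$$\langle|w|^2\rangle_h=\langle|\Pi_mDm|^2\rangle_h-\frac{s^2}\gamma|\Pi_nDn|^2+\frac{|\tau|^2}\gamma.\tag{22}$$
By (21), the stress under the divergence in (3) converges in distributions to $\sigma^L$.

The identity (22) holds for any field of the form (20), with arbitrary symmetric $D$ and $N\perp n$. Choosing $N$ so that $\tau=0$ shows that
$$b(n)[G,G]\ge2\nu|G^s|^2.\tag{23}$$

**Step 5: the molecular field.** As in [LW], we use rotational invariance. For antisymmetric $A$, (1) gives
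$$\langle w_\epsilon\cdot Am\rangle_{f_\epsilon}=-\frac{2\alpha}\epsilon u_\epsilon:AQ_\epsilon .$$
Apply (15) at a.e. time, dominated convergence in time, and (21). We obtain, for a.e. $t$,
$$\int\chi\,\tau\cdot An=-K\int\partial_j\chi\;\partial_jn\cdot An .$$
This extends to $\chi\in H^1$. Given $\xi\in H^1\cap L^\infty$, take $An=e_i\times n$ and $\chi=(n\times\xi)_i$, and sum over $i$. Since $(n\times\xi)\times n=\Pi_n\xi$, we get
$$\int\tau\cdot\xi=K\int\big(|\nabla n|^2n\cdot\xi-\nabla n:\nabla\xi\big).\tag{24}$$
This is the second equation in (5).

**Step 6: the defect.** Let $\mathfrak d$ be the weak-$*$ limit in $L^\infty(0,\infty)$ of $d_\epsilon(t)=W_\epsilon(Q_\epsilon(t)-Q_{n(t)})$. The $o(1)$ terms in (14) are bounded uniformly in time. Passing to the limit in (3), using Step 4 and (14), gives (9).

Integrate (4) against a nonnegative test function of $t$. Then (14), weak lower semicontinuity, (22) and $\|\nabla v\|_2^2=2\|D\|_2^2$ give (8). ∎

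## 4. Two dimensions: proof of Theorem 2(b)

We fix the time, prove compactness off a finite set, and show that the concentrations cancel. This scheme goes back to DiPerna–Majda [DM] and was used for local liquid crystal models in [Ko, DHW, XZ]. The absorption in Step 4 is modelled on Struwe's estimate for the harmonic map flow [St].

**Proposition 6.** Let $d=2$. In addition to the hypotheses of Lemma 5, suppose that
$$\epsilon^{-1}\int V(u_\epsilon)\,dx+\|H_\epsilon\|_2\le C .$$
Then $T_\epsilon(\varphi)\to T_0(\varphi)$ for every divergence-free $\varphi\in C_c^\infty(\mathbb R^2)$.

*Proof.* It suffices to prove this along a subsequence of any given subsequence. We often drop the index $\epsilon$. Constants $C_0$ depend only on $\alpha$ and $k$. Constants $C$ may also depend on the assumed bounds and on the cutoff chosen below.

**Step 1: small energy keeps $u$ near $\mathcal N$.** We may assume that $(|\nabla u|^2+V(u)/\epsilon)\,dx$ converges weakly-$*$ to a finite measure. Let $\Sigma$ be the finite set of its atoms of mass at least $c_*$. The number $c_*>0$ will be chosen depending only on $\alpha$ and $k$.

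Every point outside $\Sigma$ is the centre of a disc $B_{2r}$ such that, for small $\epsilon$,
$$\int_{B_{2r}}\big(|\nabla u|^2+V(u)/\epsilon\big)<c_*.\tag{25}$$
Since $|Q|\le1$, the function $V(u)$ is $C_0/\ell$-Lipschitz. If it equals $\beta$ at a point of $B_r$, it is at least $\beta/2$ on a disc of radius $\beta\ell/(2C_0)$. Hence $\beta^3\le C_0c_*$. For small $c_*$ it follows that $u(B_r)\subset\mathcal U$.

**Step 2: the normal force.** Put
$$Lq=\frac{q-k_\epsilon*q}\epsilon,\qquad P=\Psi(u),\qquad Y=\frac{V'(u)}\epsilon=\frac{u-P}\epsilon .$$
Since $Q=P+\epsilon H$, we have the exact equations
$$LQ+Y=H,\qquad LP+Y=k_\epsilon*H.\tag{26}$$
Take $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, and put $\theta=\chi^2$. Define
$$X_1=\|\theta Y\|_2,\qquad X_2=\|\theta\nabla^2u\|_2,\qquad X_3=\|\chi\nabla u\|_4^2 .$$
These are finite because $u\in W^{2,\infty}$ for each $\epsilon$.

A superscript $+$ denotes evaluation at $x+\ell z$. Symmetrization, together with $\theta^+=\theta+\ell\,\delta_z\theta$, gives
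$$\mathcal J:=\frac12\iint k\,\theta\theta^+\,\delta_zY:\delta_zP=\int\theta^2Y:LP-\iint k\,\theta\,\delta_z\theta\;Y:\delta_zP .$$
We have $\|\delta_z\theta\,\delta_zP\|_2\le C|z|^2$. So testing the second equation of (26) with $\theta^2Y$ yields
$$X_1^2+\mathcal J\le CX_1.\tag{27}$$

Where $\theta\theta^+\ne0$, both $u$ and $u^+$ lie in $\mathcal U$. Dividing (11) by $\epsilon^2$ gives, at such points,
$$\delta_zY:\delta_zP\ge-C_0\big(|Y|+|Y^+|+|\delta_zu|^2\big)|\delta_zu|^2 .$$
Let $g_z=\max(\chi,\chi^+)|\delta_zu|$. Since $|u|\le1$, we have $g_z\le|\delta_z(\chi u)|+|\delta_z\chi|$. Hence $\|g_z\|_4^2\le C_0|z|^2(X_3+C)$. Using the fourth moment of $k$,
$$-\mathcal J\le C_0\iint k\big[(\theta|Y|+\theta^+|Y^+|)g_z^2+g_z^4\big]\le C_0X_1(X_3+C)+C_0(X_3+C)^2 .$$
With (27), this gives
$$X_1\le C_0X_3+C.\tag{28}$$

**Step 3: second derivatives.** Since $k$ is a radial probability density, $1-\hat k(\xi)\ge c\min(1,|\xi|^2)$ for some $c>0$. Since $\nabla^2k\in L^1$, it follows that $|\xi|^2|\hat k|\le C_0(1-\hat k)$. By Plancherel's theorem,
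$$\|\nabla^2k_\epsilon*(\theta Q)\|_2\le C_0\|L(\theta Q)\|_2 .$$
Both $L$ and $\partial_i\partial_jk_\epsilon*$ have the form $\mathcal Aq=\epsilon^{-1}\int\omega(z)(q^+-q)\,dz$, with $\omega$ even and $(1+|z|^2)\omega\in L^1$. For such an operator,
$$\mathcal A(\theta Q)-\theta\mathcal AQ=Q\,\mathcal A\theta+\int\omega\,\delta_z\theta\,\delta_zQ\,dz .$$
The right side is bounded in $L^2$. For the first term use the evenness of $\omega$ and Taylor's formula; for the second use Lemma 1. The first equation of (26) now gives
$$X_2\le C_0\|\theta LQ\|_2+C\le C_0X_1+C.\tag{29}$$

**Step 4: absorption.** By the embedding $W^{1,1}(\mathbb R^2)\subset L^2$ and (25),
$$X_3=\big\|\theta|\nabla u|^2\big\|_2\le C_0\big\|\nabla(\theta|\nabla u|^2)\big\|_1\le C_0\sqrt{c_*}\,X_2+C .$$
For small $c_*$, this and (28), (29) give $X_1+X_2+X_3\le C$.

Thus $u_\epsilon$ is bounded in $H^2_{loc}(\mathbb R^2\setminus\Sigma)$. Also $Q_\epsilon-u_\epsilon=\epsilon(H-Y)$ is $O(\epsilon)$ in $L^2_{loc}(\mathbb R^2\setminus\Sigma)$. Since $\epsilon/\ell\to0$, for every $z$
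$$\delta_zQ_\epsilon\to z\cdot\nabla Q_n\quad\text{strongly in }L^2_{loc}(\mathbb R^2\setminus\Sigma).\tag{30}$$

**Step 5: cancellation.** Suppose first that $\varphi$ is constant near each point of $\Sigma$. For fixed $z$ and small $\epsilon$, $\delta_z\varphi$ is supported in a fixed compact subset of $\mathbb R^2\setminus\Sigma$. So (30), the second formula in (13) and dominated convergence in $z$ give $T_\epsilon(\varphi)\to T_0(\varphi)$.

For general $\varphi$, write $(\varphi_1,\varphi_2)=\nabla^\perp\phi$. For $x_i\in\Sigma$, let $\phi_i$ be the first-order Taylor polynomial of $\phi$ at $x_i$. Let $\chi_i$ be a standard cutoff supported in $B_\rho(x_i)$ and equal to $1$ on $B_{\rho/2}(x_i)$. For small $\rho$ put
$$\varphi^\rho=\sum_i\Big(\nabla^\perp\big(\chi_i(\phi-\phi_i)\big),\ \chi_i\,(\varphi_3-\varphi_3(x_i))\Big).$$
This field is divergence-free, with $\|\varphi^\rho\|_\infty\le C\rho$ and $\|\nabla\varphi^\rho\|_\infty\le C$. The previous case applies to $\varphi-\varphi^\rho$.

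By the first formula in (13),
$$|T_\epsilon(\varphi^\rho)|\le\alpha\|H\|_2\|\nabla u\|_2\|\varphi^\rho\|_\infty\le C\rho .$$
Also $T_0(\varphi^\rho)\to0$ as $\rho\to0$, because $|\nabla n|^2\in L^1$. Let $\epsilon\to0$ and then $\rho\to0$. ∎

*Proof of Theorem 2(b).* Fix a divergence-free space-time test field $\varphi$, and put $r_\epsilon(t)=|T_\epsilon(\varphi(t))-T_0(\varphi(t))|$. By Lemma 4 these functions are uniformly bounded, and they vanish for large $t$.

Fix $\Lambda>0$. For a.e. $t$, (16) allows us to apply Proposition 6 to those $\epsilon$ for which $\|H_\epsilon(t)\|_2\le\Lambda$. Hence
$$r_\epsilon(t)\,\mathbf 1_{\{\|H_\epsilon(t)\|_2\le\Lambda\}}\to0\quad\text{for a.e. }t.$$
By (17), the set of times with $\|H_\epsilon(t)\|_2>\Lambda$ has measure at most $C\Lambda^{-2}$. So $\limsup\int r_\epsilon\,dt\le C\Lambda^{-2}$ for every $\Lambda$. Passing to the limit in (3) gives $\mathcal R(\varphi)=0$. ∎

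## 5. Proof of Theorem 2(c)

We use a relative energy with defect, as Lasarzik does for measure-valued solutions [La].

Let $(v,n,\mathfrak d)$ be any limit from part (a). Changing the sign of $n$ if necessary, we have $n(0)=\bar n(0)$. Put $y=v-\bar v$ and $e=n-\bar n$. Bars denote quantities computed from $(\bar v,\bar n)$, and we write $a=a(n)$, $b=b(n)$. The functions $\bar\kappa,\nabla\bar n,\nabla^2\bar n,\bar\tau,\dot{\bar n}$ are bounded in $L^2\cap L^\infty$.

Put $\mathcal X=\int(v\cdot\bar v+K\nabla n:\nabla\bar n)$. The regularity of $(\bar v,\bar n)$ allows us to test each system with the other solution, after mollification and cutoff. We use (9) with $\bar v$, and (24) with $\xi=\dot{\bar n}$. In time-integrated form, the result is
$$\begin{aligned}\mathcal X'=O(\mathfrak d)+\int\Big\{&(y\cdot\nabla\bar v)\cdot y\\
&+K\big[\nabla n\odot\nabla n:\bar\kappa+(v\cdot\nabla e)\cdot\Delta\bar n-\nabla n:\nabla(\bar v\cdot\nabla\bar n)\big]\\
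&+K\big[|\nabla\bar n|^2\,\bar n\cdot\dot n+|\nabla n|^2\,n\cdot\dot{\bar n}\big]\\
&-\big[\sigma^L:\bar\kappa+\bar\sigma^L:\kappa+\dot n\cdot\bar\tau+\dot{\bar n}\cdot\tau\big]\Big\}dx .\end{aligned}$$

For the first bracket, integration by parts gives
$$\int(\bar v\cdot\nabla e)\cdot\Delta\bar n=\int\big(\bar v_i\,\partial_je\cdot\partial_i\partial_j\bar n-\partial_j\bar v_i\,\partial_ie\cdot\partial_j\bar n\big).$$
So the first bracket has the same integral as
$$I_1=(y\cdot\nabla e)\cdot\Delta\bar n+\nabla e\odot\nabla e:\bar\kappa .$$
Since $n\cdot\dot n=\bar n\cdot\dot{\bar n}=0$, the second bracket equals
$$I_2=-|\nabla\bar n|^2\,e\cdot(\dot n-\dot{\bar n})+(|\nabla e|^2+2\nabla e:\nabla\bar n)\,e\cdot\dot{\bar n}.$$
By (5) and (6), the third bracket equals $b[\kappa,\bar\kappa]+\bar b[\bar\kappa,\kappa]+2\tau\cdot\bar\tau/\gamma-I_3$, where
$$I_3=(\tau-\bar\tau)\cdot(a-\bar a)\bar\kappa-\bar\tau\cdot(a-\bar a)\nabla y .$$

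The same computation with $(v,n)=(\bar v,\bar n)$ gives the energy equality for the strong solution. Add that equality to (8) and subtract the identity for $\mathcal X$. The initial terms cancel, and for a.e. $t$
$$\begin{aligned}&\tfrac12\|y\|_2^2+\tfrac K2\|\nabla e\|_2^2+\mathfrak d+\int_0^t\!\!\int\Big(b[\nabla y,\nabla y]+\frac{|\tau-\bar\tau|^2}\gamma\Big)\\&\qquad\le C\int_0^t\mathfrak d+C\int_0^t\!\!\int\big(|y|^2+|I_1|+|I_2|+|I_3|+|(b-\bar b)[\bar\kappa,\nabla y]|\big).\end{aligned}$$
We have $|e|\le2$ and $|a-\bar a|+|b-\bar b|\le C|e|$. Also
$$|\dot n-\dot{\bar n}|\le C(|\nabla y|+|\tau-\bar\tau|+|e|).$$
So the last integrand is at most $C(|y|^2+|\nabla e|^2+|e|^2)+C|e|(|\nabla y|+|\tau-\bar\tau|)$.

To control $e$ itself, test $\partial_te+v\cdot\nabla e=\dot n-\dot{\bar n}-y\cdot\nabla\bar n$ with $\chi(x/R)^2e$, where $\chi$ is a cutoff, and let $R\to\infty$. This gives
$$\|e(t)\|_2\le\int_0^t\big(\|\dot n-\dot{\bar n}\|_2+C\|y\|_2\big)<\infty .$$
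The same test then gives $\frac12\|e(t)\|_2^2\le\int_0^t\|e\|_2\big(\|\dot n-\dot{\bar n}\|_2+C\|y\|_2\big)$.

By (23), $\int b[\nabla y,\nabla y]\ge\nu\|\nabla y\|_2^2$. Young's and Gronwall's inequalities now give $\|y\|_2^2+\|e\|_{H^1}^2+\mathfrak d=0$ on $(0,T)$. Every subsequence therefore has a further subsequence converging to $(\bar v,h_{\bar n})$, which proves (c). ∎

## 6. Proof of Theorem 1

Here $\epsilon$ is fixed, and constants may depend on it. We adapt the propagation of compactness of Lions and Masmoudi [LM]. Put
$$\mathcal G(f,A)=\epsilon^{-1}\Delta_mf-\operatorname{div}_m(f\,\Pi_mAm),$$
$$\sigma[f,\kappa]=\zeta\langle(m\cdot\kappa m)m\otimes m\rangle_f+\epsilon^{-1}\big(3Q-2\alpha\langle\Pi_mum\otimes m\rangle_f\big).$$
By (1), the second term of $\sigma$ equals $\langle w\otimes m\rangle_f$.

Let $J$ be convolution with an even, nonnegative $C_c^\infty$ mollifier. With $\hat v=Jv$ and $D_t=\partial_t+\hat v\cdot\nabla$, consider
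$$\begin{aligned}&D_tf=\mathcal G(f,\nabla\hat v+2\alpha u/\epsilon),\\ &\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v+J\big(\operatorname{div}\sigma[f,\nabla\hat v]+\tfrac\alpha\epsilon Q:\nabla u\big).\end{aligned}\tag{31}$$

**Step 1: Galerkin solutions.** Project the second equation and $v^{in}$ onto a finite-dimensional space $\mathcal V$ of divergence-free $C_c^\infty$ fields.

Let $v\in C([0,\infty);\mathcal V)$ and a continuous symmetric traceless field $u$ with $|u|\le1$ be given. Solve the first equation along the measure-preserving flow of $\hat v$. On each trajectory it is a linear parabolic equation on $\mathbb S^2$, with coefficients smooth in $m$. It preserves probability densities and contracts $L^1$. Put $\tilde u=k_\epsilon*Q[f]$, and let $\tilde v$ solve the Galerkin system with $f$ and $\tilde u$ given.

The moments of $f$ are bounded and the $\zeta$-term is dissipative. So on bounded time intervals $\tilde v$ is bounded and Lipschitz, independently of the input. For inputs obeying this bound, $\tilde u$ is uniformly Lipschitz in $(t,x)$, by the moment equation and $\nabla k\in L^1$.

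The map $(v,u)\mapsto(\tilde v,\tilde u)$ is continuous for locally uniform convergence, because the trajectories and the solutions on them depend continuously on the input. The Schauder–Tychonoff theorem gives a fixed point.

**Step 2: the energy identity.** Let $u_*=k_\epsilon*Q[f^{in}]$, $M_*=M_{u_*}$ and $y=\|f-M_*\|_{L^1(\mathbb S^2)}$. By (10), Lemma 1 and Pinsker's inequality, $\int\operatorname{Ent}(f^{in}|M_*)\,dx<\infty$ and $y(0)\in L^2$.

Since $\mathcal G(M_*,2\alpha u_*/\epsilon)=0$, the $L^1$ contraction gives, along trajectories,
$$D_ty\le C\big(|\hat v|+|\nabla\hat v|+k_\epsilon*y(0)+k_\epsilon*y\big).$$
Iterate the integrated inequality, starting from $y\le2$. After $j$ iterations the remainder is at most $2(Ct)^j/j!$, and the other terms are summable in $L^2$. So $y$ and $q:=Q-Q[f^{in}]$ lie in $L^\infty(0,T;L^2)$.

Along each trajectory,
$$D_t\operatorname{Ent}(f|M_*)=-\epsilon\langle|w|^2\rangle_f+\epsilon\langle w\otimes m\rangle_f:\nabla\hat v+\alpha(u-u_*):D_tQ-\alpha(\hat v\cdot\nabla u_*):(Q-\Psi(u_*)).$$
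As in (18), $|D_tQ|\le C(\langle|w|^2\rangle_f^{1/2}+|\nabla\hat v|)$. Since $u-u_*=k_\epsilon*q\in L^2$, Young's inequality shows that $\langle|w|^2\rangle_f$, and hence every term on the right, is integrable on $(0,T)\times\mathbb R^d$.

Apply (10) at $u_*$ and expand $W_\epsilon(Q[f^{in}]+q)$. This gives
$$\int\mathcal B(f)+\epsilon W_\epsilon(Q)=\int\operatorname{Ent}(f|M_*)-\frac\alpha2\int q:k_\epsilon*q+\text{const}.$$
Moreover $\int(\hat v\cdot\nabla u_*):\Psi(u_*)=0$, and
$$\frac12\frac d{dt}\int q:k_\epsilon*q=\int(u-u_*):D_tQ+\int Q:(\hat v\cdot\nabla)(u-u_*).$$
Therefore
$$\frac d{dt}\Big(\frac1\epsilon\int\mathcal B(f)+W_\epsilon(Q)\Big)=\int\Big(-\langle|w|^2\rangle_f+\langle w\otimes m\rangle_f:\nabla\hat v-\frac\alpha\epsilon Q:(\hat v\cdot\nabla)u\Big).$$
Adding the Galerkin equation tested with $v$ gives (4), with $\nabla\hat v$ in the $\zeta$-term.

**Step 3: two limits.** First let $\mathcal V$ exhaust a dense subspace of the divergence-free $H^3$ fields, with $J$ fixed. This will give a solution of (31) satisfying the energy inequality. Then let the mollification scale tend to zero.

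In both cases we have a sequence $(v_j,f_j)$ with uniform energy bounds and $f_j(0)=f^{in}$. By these bounds and the equations, along a subsequence:

- $v_j\to v$, $\hat v_j\to\hat v$ and $u_j\to u$ in $L^2_{loc}$;
- $\kappa_j:=\nabla\hat v_j\rightharpoonup\kappa:=\nabla\hat v$ in $L^2$;
- $f_j\rightharpoonup f$ in $L^1_{loc}$.

Let $r_j=\|f_j-f\|_{H^{-4}(\mathbb S^2)}$, which is uniformly bounded. Let $\Theta$ be the weak-$*$ limit of $r_j^2$. We claim that
$$\text{w-}\lim\ r_j|\kappa_j-\kappa|\le C(1+|\kappa|)\,\Theta.\tag{32}$$
In the first limit this is immediate, because $J$ is fixed and so $\kappa_j\to\kappa$ in $L^2_{loc}$.

For the second limit, work on $(0,T)\times\mathbb R^d$. The stresses $\sigma[f_j,\kappa_j]$ have a weak $L^2$ limit $\sigma_\infty$. Put $G_j=\kappa_j-\kappa$ and $S_j=\sigma[f_j,\kappa_j]-\sigma_\infty$.

We use the standard truncation argument. Pass to a subsequence along which $\int_{\{|S_j|>\lambda\}}|S_j|^2$ converges for each integer $\lambda$. If $\lambda_j\to\infty$ slowly enough, then $S_j'=S_j\mathbf 1_{\{|S_j|\le\lambda_j\}}$ satisfies
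$$\lim_{\lambda\to\infty}\sup_j\int_{\{|S_j'|>\lambda\}}|S_j'|^2=0,\qquad S_j-S_j'\to0\text{ in }L^{3/2}.$$
Let $z_j$ solve the Stokes problem
$$\partial_tz_j-\nu\Delta z_j+\nabla\pi_j=\operatorname{div}J_jS_j',\qquad\operatorname{div}z_j=0,\qquad z_j(0)=0,$$
and put $G_j'=J_j\nabla z_j$. The map $S'_j\mapsto G_j'$ is bounded on every $L^p$, $1<p<\infty$, uniformly in $j$. Splitting $S_j'$ into a part small in $L^2$ and a part bounded in $L^4$ shows that $|G_j'|^2$ is uniformly integrable.

The difference $v_j-z_j$ solves a Stokes problem with datum $v^{in}$ and force
$$\operatorname{div}J_j(\sigma_\infty+S_j-S_j')+\alpha J_j(H_j:\nabla u_j)-v_j\cdot\nabla v_j .$$
The tensor under the divergence converges strongly in $L^2+L^{3/2}$. The other two terms are bounded in $L^2$ and $L^{5/4}$ respectively. By maximal regularity, $\nabla(v_j-z_j)$ is precompact in $L^1_{loc}$. Since $\nabla z_j\rightharpoonup0$, we get $G_j-G_j'\to0$ in $L^1_{loc}$.

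We also have $z_j\to0$ in $L^2_{loc}$, and $\pi_j$ is bounded in $L^2$. For $0\le\chi\in C_c^\infty((0,T)\times\mathbb R^d)$, the local energy identity for $z_j$ therefore gives
$$\iint\chi\big(\nu|\nabla z_j|^2+J_jS_j':\nabla z_j\big)\to0 .$$
By Jensen's inequality and $\|[J_j,\chi]\|_{L^2\to L^2}\to0$,
$$\limsup\iint\chi\big(\nu|G_j'|^2+S_j':G_j'\big)\le0 .$$

Let $\mathbb E$ denote integration against the Young measure of $(G_j,S_j,r_j)$, with variables $(G,S,r)$. The sequence $(G_j',S_j',r_j)$ generates the same measure. By uniform integrability,
$$\nu\,\mathbb E|G|^2\le-\mathbb E(S:G)\quad\text{a.e.}$$
On the other hand, since $\zeta\ge0$,
$$-(S_j+\sigma_\infty-\sigma[f,\kappa]):G_j\le C\big((1+|\kappa|)r_j+|u_j-u|\big)|G_j| .$$
As $\mathbb EG=0$, it follows that $\nu\,\mathbb E|G|^2\le C(1+|\kappa|)\,\mathbb E(r|G|)$. The Cauchy–Schwarz inequality gives $\mathbb E(r|G|)\le C(1+|\kappa|)\,\mathbb Er^2$, which is (32).

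**Step 4: $\Theta=0$ in both limits.** Use the Sobolev norms on $\mathbb S^2$ defined by powers of $1-\Delta_m$. For $g\in H^{-2}$,
$$(\mathcal G(g,A),g)_{H^{-4}}\le\epsilon^{-1}\big(\|g\|_{H^{-4}}^2-\|g\|_{H^{-3}}^2\big)+C|A|\|g\|_{H^{-3}}\|g\|_{H^{-4}}\le C(1+|A|^2)\|g\|_{H^{-4}}^2 .$$
Also $\|\mathcal G(f_j,A)-\mathcal G(f_j,A')\|_{H^{-4}}\le C|A-A'|$.

Put $A_j=\kappa_j+2\alpha u_j/\epsilon$ and $A=\kappa+2\alpha u/\epsilon$. Apply the DiPerna–Lions renormalization theorem [DL] to each spherical harmonic coefficient of $f_j$ and of $f$, and sum. Then $\Theta=\text{w-}\lim\|f_j\|_{H^{-4}}^2-\|f\|_{H^{-4}}^2$ has zero initial value. By the two estimates above and (32),
$$\partial_t\Theta+\operatorname{div}(\hat v\Theta)=2\,\text{w-}\lim\big(\mathcal G(f_j,A_j)-\mathcal G(f,A),\,f_j-f\big)_{H^{-4}}\le C(1+|\kappa|^2)\Theta .$$

Renormalize with $\Theta/(\Theta+\beta)$ and let $\beta\to0$. By dominated convergence, $\iota=\mathbf 1_{\{\Theta>0\}}$ satisfies $\partial_t\iota+\operatorname{div}(\hat v\iota)\le0$ with zero initial value. Test with $\chi_R=\exp(-\sqrt{1+|x|^2}/R)$ and use $|\hat v|\le1+|\hat v|^2$:
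$$\int\chi_R\,\iota(t)\le\frac1R\int_0^t\!\!\int\chi_R\,\iota+\frac{Ct}R .$$
Gronwall's inequality and $R\to\infty$ give $\iota=0$.

Hence, along a subsequence, $f_j(t,x,\cdot)\to f(t,x,\cdot)$ in $H^{-4}$ for a.e. $(t,x)$. All smooth moments converge boundedly almost everywhere, so we can pass to the limit in every term of (31).

The energy inequality passes to the limit by Fatou's lemma and the lower semicontinuity of the entropy, of the quadratic terms, and of the convex functional $(f,fw)\mapsto\int|fw|^2/f$. The second limit is the required weak solution. ∎
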